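\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathrm{M}}

\title{Extending small arcs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{51E21, 15A03, 94B05}

\begin{document}

\begin{abstract}
Ball attached matrices to an arc $G$ of $\F_q^k$ and showed that a vector of weight one in the column space of one of them prevents $G$ from lying in an arc of a prescribed size. Earlier proofs combine Segre's lemma of tangents, a consistent rescaling of the tangent polynomials, and interpolation. We instead write down a null vector of the matrix whose coordinates are products of determinants. To check it one needs only the product of the non-zero elements of $\F_q$ and the power sums of $\F_q$. The same formula gives Ball's two companion theorems, on the co-secants and on the algebraic hypersurface of a large arc.
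\end{abstract}

\maketitle

\section{Introduction}

Let $V=\F_q^k$, where $k\geqslant 3$. A set of at least $k$ vectors of $V$ is an \emph{arc} if any $k$ of its members are linearly independent. Equivalently, its members are the columns of a generator matrix of a linear MDS code. Each arc is given an arbitrary ordering, which its subsets inherit. For a $(k-1)$-subset $C$ of an arc, $\det(u,C)$ is the determinant whose first row is $u$ and whose other rows are the members of $C$, in order. The \emph{weight} of a vector is its number of non-zero coordinates.

Fix an arc $G$ and an integer $n$ with $0\leqslant n\leqslant |G|-k$. The matrix $\M_n$ has a row for each $(k-1)$-subset $C$ of $G$, and a column for each pair $(A,E)$ with $A\subset E\subseteq G$, $|A|=k-2$ and $|E|=|G|-n$. The entry in row $C$ and column $(A,E)$ is
$$
\prod_{u\in G\setminus E}\det(u,C)
$$
when $A\subset C$, and is zero otherwise.

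Our aim is a short proof of the main theorem of Ball \cite[Theorem 1.1]{Ball2018}, which he obtained in joint work with Chowdhury \cite{Chowdhury2016}.

\begin{theorem}\label{one}
If the column space of $\M_n$ contains a vector of weight one, then no arc of size $q+2k+n-1-|G|$ contains $G$.
\end{theorem}

We show that if $S$ is such an arc, then the row vector with the non-zero coordinates
$$
v_C=\prod_{u\in S\setminus C}\det(u,C)^{-2}\prod_{u\in S\setminus G}\det(u,C)
$$
satisfies $v\M_n=0$. The verification takes place in a two-dimensional space, one column at a time.

This formula also gives the other two extension theorems of \cite{Ball2018}. A hyperplane is a \emph{co-secant} of an arc $S$ if it contains exactly $k-2$ vectors of $S$. The pair $(G,n)$ has \emph{Property W} if every $(k-2)$-subset of $G$ lies in distinct $(k-1)$-subsets $C_0,C_1,\ldots,C_{|G|-n-k+1}$ of $G$ such that, for each $i\geqslant 1$, some vector in the column space of $\M_n$ has support $\{C_0,C_i\}$.

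\begin{theorem}[{\cite[Theorem 1.2]{Ball2018}}]\label{two}
Suppose that $(G,n)$ has Property W. Then all arcs of size $q+2k+n-1-|G|$ containing $G$ have the same co-secants through each $(k-2)$-subset of $G$.
\end{theorem}

Put $m=1$ for even $q$ and $m=2$ for odd $q$. Let $S$ be an arc of size $q+k-1-t\geqslant k-1+mt$. Segre \cite{Segre1967}, for $k=3$, and Blokhuis, Bruen and Thas \cite{BBT1990} associate with $S$ a hypersurface $\phi_S$ of degree $mt$ in the dual space. It meets the line dual to any $(k-2)$-subset $A$ of $S$ in the $t$ co-secants through $A$, each counted $m$ times. We reprove its existence and uniqueness in Section~\ref{hypersurface}.

\begin{theorem}[{\cite[Theorem 1.4]{Ball2018}}]\label{three}
Suppose that $(G,n)$ has Property W and, if $q$ is odd, that $2n\geqslant |G|-k-1$. Then all arcs $S$ of size $q+2k+n-1-|G|$ containing $G$ have the same hypersurface $\phi_S$.
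\end{theorem}

The proofs of Theorem~\ref{one} in \cite{Ball2018} and \cite{Chowdhury2016} also find a null vector with no zero coordinate, and they do so in three stages. First comes the coordinate-free form \cite{Ball2012} of Segre's lemma of tangents \cite{Segre1955}, which relates the tangent polynomials at three different $(k-2)$-subsets. Next, all the tangent polynomials are rescaled, starting from a base subset, and the scalings are shown to be consistent up to explicit signs. Finally, Lagrange interpolation produces the linear equations. The simplest earlier derivation of these equations that we know is that of Ball and Lavrauw \cite{BL2019,BL2020}. It streamlines the second stage but keeps all three. Fan \cite{Fan2026} takes his null vector from that construction in his recent proof of Chowdhury's rank conjecture.

The two ingredients used here are classical. The computation in Lemma~\ref{product} is Segre's: it is the step that is carried out three times in the proof of the lemma of tangents. Lemma~\ref{sum} is the usual computation behind the duality of Reed--Solomon codes; see \cite{BL2019}. Our contribution is the observation that Segre's step, used once, already gives the rescaled tangent values in closed form. No two tangent polynomials then have to be compared, so the three-term relation and the whole of the second stage disappear.

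A closely related idea appears in the work of Chen and Huang \cite[Section 3 and Lemma 4.1]{CH2026} on the MDS conjecture for even $q$. They use the factorisation of $X^qY-XY^q$ along a pencil of hyperplanes, which is another form of Lemma~\ref{product}, to find the logarithmic derivative of $\phi_S$. They take $\phi_S$ itself from \cite{BL2019}. Our deductions of Theorems~\ref{two} and~\ref{three} follow the outline of \cite{Ball2018}, as do the interpolation formula and the induction in Section~\ref{hypersurface}. No result from these papers is assumed in the proofs.

\section{The products $P_C$}\label{products}

Let $S$ be an arc of size $q+k-1-t$. For each $(k-1)$-subset $C$ of $S$ put
$$
P_C=\prod_{u\in S\setminus C}\det(u,C).
$$
This is non-zero, because $S$ is an arc.

Fix a $(k-2)$-subset $A$ of $S$. Then $d_A(u,x)=\det(u,x,A)$ defines a non-degenerate alternating form on the two-dimensional space $V/\langle A\rangle$. By a \emph{binary form} we mean a homogeneous polynomial on this space, and we evaluate it at a vector of $V$ by passing to the quotient.

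The quotient has $q+1$ one-dimensional subspaces. By the arc property, the $q+1-t$ vectors of $S\setminus A$ span distinct ones. Choose a set $T$ of $t$ vectors representing the others, so that
$$
L=(S\setminus A)\cup T
$$
contains exactly one representative of each. The tangent polynomial at $A$ is the binary form
$$
f_A(X)=\prod_{u\in T}d_A(u,X).
$$
The kernels of its $t$ factors are the co-secants through $A$.

If $e\in S\setminus A$ and $C=A\cup\{e\}$, then
\begin{equation}\label{sign}
d_A(u,e)=\varepsilon\det(u,C)\qquad\text{for all } u\in V,
\end{equation}
where $\varepsilon=\pm1$ is the sign of the permutation that puts $(e,A)$ in order.

\begin{lemma}\label{product}
There is a non-zero $c_A\in\F_q$ such that, for every $e\in S\setminus A$ and with $C$ and $\varepsilon$ as above,
$$
f_A(e)=\varepsilon^{q-t}\,c_A\,P_C^{-1}.
$$
\end{lemma}

\begin{proof}
Let $\pi(e)=\prod_{u\in L\setminus\{e\}}d_A(u,e)$, which is non-zero. Since $|S\setminus C|=q-t$, equation \eqref{sign} gives $\pi(e)=\varepsilon^{q-t}f_A(e)P_C$. So it suffices to show that $\pi(e)=\pi(e')$ for distinct $e,e'\in S\setminus A$.

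Each $u\in L\setminus\{e,e'\}$ is congruent modulo $\langle A\rangle$ to $ae+be'$ with $ab\neq 0$, and then $d_A(u,e)/d_A(u,e')=-b/a$. These $q-1$ vectors represent distinct one-dimensional subspaces, so $-b/a$ takes each non-zero value once. The product of the non-zero elements of $\F_q$ is $-1$, and hence
$$
\frac{\pi(e)}{\pi(e')}=\frac{d_A(e',e)}{d_A(e,e')}\prod_{u\in L\setminus\{e,e'\}}\frac{d_A(u,e)}{d_A(u,e')}=(-1)(-1)=1. \qedhere
$$
\end{proof}

\section{The equations satisfied by the products}

We keep the notation of Section~\ref{products}.

\begin{lemma}\label{sum}
Every binary form $h$ of degree $q-1$ satisfies $\sum_{x\in L}h(x)=0$.
\end{lemma}

\begin{proof}
Since $h(\lambda x)=h(x)$ for all non-zero $\lambda\in\F_q$, the sum does not depend on the choice of representatives. In coordinates, it is therefore
$$
h(0,1)+\sum_{a\in\F_q}h(1,a).
$$
Now $\sum_{a\in\F_q} a^i$ is $0$ for $0\leqslant i<q-1$ and is $-1$ for $i=q-1$. So the second term is minus the coefficient of $X_2^{q-1}$ in $h$, which is $-h(0,1)$.
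\end{proof}

\begin{lemma}\label{equation}
If $A\subset E\subseteq S$ and $|E|=k+t$, then
$$
\sum_{C}P_C^{-2}\prod_{u\in S\setminus E}\det(u,C)=0,
$$
the sum being over the $(k-1)$-subsets $C$ with $A\subset C\subset E$.
\end{lemma}

\begin{proof}
As $|S\setminus E|=q-1-2t$, the binary form
$$
h(X)=f_A(X)^2\prod_{u\in S\setminus E}d_A(u,X)
$$
has degree $q-1$. It vanishes on $T$ and on $S\setminus E$, so Lemma~\ref{sum} gives $\sum_{e\in E\setminus A}h(e)=0$. For $e\in E\setminus A$ and $C=A\cup\{e\}$, Lemma~\ref{product} and \eqref{sign} give
$$
h(e)=c_A^2\,P_C^{-2}\prod_{u\in S\setminus E}\det(u,C),
$$
because $\varepsilon^2=\varepsilon^{q-1}=1$ in $\F_q$. Dividing by $c_A^2$ completes the proof.
\end{proof}

\section{Proofs of Theorem~\ref{one} and Theorem~\ref{two}}

Suppose that $G$ lies in an arc $S$ of size $q+2k+n-1-|G|$, and extend the ordering of $G$ to $S$. Setting $t=|G|-k-n$, we have $|S|=q+k-1-t$ and $|G|-n=k+t$. Let $v$ be the row vector, indexed by the $(k-1)$-subsets $C$ of $G$, with
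$$
v_C=P_C^{-2}\prod_{u\in S\setminus G}\det(u,C).
$$
By the arc property, no coordinate of $v$ is zero.

\begin{lemma}\label{null}
We have $v\M_n=0$.
\end{lemma}

\begin{proof}
The entry of $\M_n$ in row $C$ and column $(A,E)$ vanishes unless $A\subset C\subset E$, since $\det(u,C)=0$ for $u\in C$. The set $S\setminus E$ is the disjoint union of $S\setminus G$ and $G\setminus E$. Hence the product of $v$ with this column is the sum in Lemma~\ref{equation}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{one}]
If $S$ exists, then $v$ is orthogonal to the column space of $\M_n$, by Lemma~\ref{null}. A vector with no zero coordinate is not orthogonal to any vector of weight one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
Let $A$ be a $(k-2)$-subset of $G$, and let $C_i=A\cup\{e_i\}$, for $0\leqslant i\leqslant t+1$, be the sets provided by Property W. The vector $v$ is orthogonal to a vector of the column space with support $\{C_0,C_i\}$, so the ratio $v_{C_i}/v_{C_0}$ does not depend on $S$. For $e\in G\setminus A$ and $C=A\cup\{e\}$, Lemma~\ref{product} can be written as
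$$
f_A(e)=\varepsilon^{q-t}\,c_A\,v_C\prod_{u\in G\setminus C}\det(u,C),
$$
and $\varepsilon$ depends only on the ordering of $G$. Thus the ratios $f_A(e_i)/f_A(e_0)$ do not depend on $S$ either.

A binary form of degree $t$ is determined by its values at $t+1$ pairwise independent vectors of the quotient. Therefore $f_A$ is determined up to a scalar. So are its linear factors, whose kernels are the co-secants through $A$.
\end{proof}

\section{The hypersurface $\phi_S$ and the proof of Theorem~\ref{three}}\label{hypersurface}

Let $S$ be an arc of size $q+k-1-t$ with a subset $E$ of size $k-1+mt$. If $\psi$ is a homogeneous polynomial on the dual space $V^*$, write $\psi(C)$ for its value at the linear form $\det(\,\cdot\,,C)$. Write $\psi(X,A)$ for its value at $\det(\,\cdot\,,X,A)$. This is a binary form in $X$, namely the restriction of $\psi$ to the line dual to $A$.

For $Z\in V^*$, define the polynomial of degree $mt$
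$$
\phi_S(Z)=\sum_{C}P_C^{-m}\prod_{u\in E\setminus C}\frac{Z(u)}{\det(u,C)},
$$
the sum being over the $(k-1)$-subsets $C$ of $E$. The next theorem shows that it defines the hypersurface described in the introduction, and that this description characterises it.

\begin{theorem}\label{phi}
For every $(k-2)$-subset $A$ of $S$,
\begin{equation}\label{restriction}
\phi_S(X,A)=c_A^{-m}f_A(X)^m.
\end{equation}
Conversely, let $\psi$ be homogeneous of degree $mt$, and suppose that $\psi(X,A)$ is a scalar multiple of $f_A(X)^m$ for every $(k-2)$-subset $A$ of $E$. Then $\psi$ is a scalar multiple of $\phi_S$.
\end{theorem}

\begin{proof}
In $\F_q$ we have $(-1)^m=1$, so signs can be ignored. By Lemma~\ref{product} and \eqref{sign}, equation \eqref{restriction} holds at $X=e\in S\setminus A$ if and only if $C=A\cup\{e\}$ satisfies
\begin{equation}\label{value}
\phi_S(C)=P_C^{-m}.
\end{equation}
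In the definition of $\phi_S$, the product indexed by $C$ takes the value $1$ at $C$ and the value $0$ at every other $(k-1)$-subset of $E$. So \eqref{value} holds whenever $C\subseteq E$.

We prove \eqref{restriction} by induction on $|A\setminus E|$. Let $e\in E\setminus A$ and $C=A\cup\{e\}$. If $A\subset E$, then we have just seen that \eqref{value} holds. Otherwise pick $a\in A\setminus E$; then \eqref{value} follows from the induction hypothesis for $C\setminus\{a\}$, evaluated at $X=a$. The two sides of \eqref{restriction} are thus binary forms of degree $mt$ which agree at $|E\setminus A|\geqslant mt+1$ pairwise independent vectors, so they are equal.

For the converse, the values $1$ and $0$ found above show that the $\binom{k-1+mt}{k-1}$ products are linearly independent. This number is the dimension of the space of homogeneous polynomials of degree $mt$ on $V^*$. So the products form a basis, and $\psi$ is determined by the values $\psi(C)$ with $C\subseteq E$. By the hypothesis and \eqref{restriction}, the ratio $\psi(C)/\phi_S(C)$ is unchanged when one vector of $C$ is exchanged for another vector of $E$. It is therefore the same for all $C\subseteq E$, and $\psi$ is that multiple of $\phi_S$.
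\end{proof}

\begin{proof}[Proof of Theorem~\ref{three}]
With $t=|G|-k-n$, the inequality $|G|\geqslant k-1+mt$ is automatic for $m=1$, and for $m=2$ it is the hypothesis $2n\geqslant |G|-k-1$. So we may take $E\subseteq G$. Let $S$ and $S'$ be arcs of the given size containing $G$. By Theorem~\ref{two}, their tangent polynomials are proportional at every $(k-2)$-subset of $E$. By Theorem~\ref{phi}, $\phi_{S'}$ is a non-zero scalar multiple of $\phi_S$.
\end{proof}

\section{Conclusions}

The proof of Theorem~\ref{one} consists of Lemmas~\ref{product}, \ref{sum}, \ref{equation} and~\ref{null}, and it applies to every $q$ and to every $n$ for which $\M_n$ is defined. The equations for different subsets $A$ are compatible simply because $P_C$ is defined without reference to $A$.

The formula also identifies the scalars $\alpha_C$ built in \cite[Section 3]{Ball2018}. Comparing Lemma~\ref{product} with \cite[Lemma 3.2]{Ball2018} shows that $\alpha_CP_C$ is unchanged when one vector of $C$ is exchanged. So $\alpha_C$ is a fixed multiple of $P_C^{-1}$.

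For applications to the MDS conjecture one may take $G=S$. An arc of size $q+2$, with $2k\leqslant q+5$, then gives the null vector $(P_C^{-2})$ of $\M_{q-2k+5}$. This can be used in place of the vector that \cite{Fan2026} obtains from the scaled lemma of tangents.

\end{document}
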